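# Hamilton cycles in digraphs sampled from an arbitrary graphon: characterization, hitting time and limit law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved a zero–one law for Hamilton cycles and cycle covers in digraphs sampled from a step-graphon, apart from a boundary case. We characterize all measurable, not necessarily symmetric, graphons whose samples are Hamiltonian with high probability, and all those whose samples have a cycle cover with high probability. In the Hamiltonian case we prove a hitting-time theorem and find the asymptotic probability of Hamiltonicity at every edge density. The hitting-time theorem also holds for undirected samples. For step-graphons we compute both limiting probabilities in every case.

## 1. Introduction

A *graphon* is a measurable function $W:[0,1]^2\to[0,1]$, not necessarily symmetric. To sample $D(n,W)$, give the vertices $1,\dots,n$ independent uniform types $X_1,\dots,X_n$. Then include each arc $ij$, $i\ne j$, independently with probability $W(X_i,X_j)$. For symmetric $W$, let $G(n,W)$ be the undirected analogue.

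A *cycle cover* is a spanning union of vertex-disjoint directed cycles. The *semidegree* of a vertex is the minimum of its in- and out-degree. We write $e(S,T)$ for the number of arcs from $S$ to $T$, where $S$ and $T$ may overlap. Lebesgue measure is $\mu$, and "whp" means with probability tending to 1.

### Previous results

Chen [6] considers step-graphons, with vector of step lengths $x$ and skeleton digraph $\vec S$. Let $\mathsf X$ be the cone generated by the vertex-incidence vectors of the cycles of $\vec S$. He proves the following.

- If $\mathsf X$ is not full-dimensional or $x\notin\mathsf X$, then whp there is no cycle cover.
- If $x$ is in the interior of $\mathsf X$, then whp there is a cycle cover. The probability of a Hamilton cycle then tends to 1 or 0 according as $\vec S$ is strongly connected or not.

This leaves out the boundary of $\mathsf X$. Gao and Chen [10] treat the boundary for cycle covers in the symmetric case. Belabbas [5] studies related cycle-cover properties of directed step-graphons.

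Beyond step functions, the results I know are undirected. Garbe, Hladký and Piga [11] characterize the symmetric $W$ for which $G(n,W)$ is whp Hamiltonian, building on the connectivity theorem of Hladký and Viswanathan [12]. Gacitúa Fuentes, Kiwi and Pavez-Signé [9] prove a hitting-time theorem for *connectivity* in $G(n,W)$.

Hitting-time theorems for Hamiltonicity are known for the complete digraph (Frieze [8]), and for undirected hosts under minimum-degree or spectral hypotheses [2, 7, 13, 14]. See [3] for undirected block models.

### New results

Put $d^+(x)=\int W(x,y)\,dy$, $d^-(x)=\int W(y,x)\,dy$ and $d=\min(d^+,d^-)$. Consider two conditions.

- **(W1)** $\int_{A\times B}W>0$ whenever $\mu(A),\mu(B)>0$ and $\mu(A)+\mu(B)\ge1$.
- **(W2)** $\mu\{d\le t\}=o(t)$ as $t\downarrow0$.

**Theorem 1.** *For every graphon $W$ the following are equivalent.*

*(a) $D(n,W)$ is whp Hamiltonian.*

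*(b) $W$ satisfies (W1) and (W2).*

*(c) If the arcs of $D(n,W)$ are revealed in uniformly random order, then whp the minimum semidegree reaches 1 and the digraph is Hamiltonian at that moment.*

*If these hold, then*
$$\sup_{0\le p\le1}\Big|\mathbb P\big(D(n,pW)\text{ is Hamiltonian}\big)-e^{-\Lambda_n(p)}\Big|\longrightarrow0,\tag{1}$$
*where*
$$\Lambda_n(p)=n\int_0^1\Big(e^{-npd^+}+e^{-npd^-}-e^{-np(d^++d^-)}\Big)\,d\mu .$$
*If in addition $W$ is symmetric and the edges of $G(n,W)$ are revealed in uniformly random order, then whp the graph becomes Hamiltonian exactly when its minimum degree reaches 2.*

For a step-graphon satisfying (b), let $d_*$ be the least value of $d$ on a step. At $p=(\log n+c)/(nd_*)$, formula (1) gives the limit $\exp(-\kappa e^{-c})$, where $\kappa=\mu\{d^+=d_*\}+\mu\{d^-=d_*\}$. For $W(x,y)=x^\alpha$ with $0<\alpha<1$, the limit at $p=cn^{\alpha-1}$ is $\exp(-\Gamma(1+1/\alpha)c^{-1/\alpha})$.

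For symmetric $W$, condition (W1) says that $W$ is connected and has no peninsula in the sense of [11]. Indeed, a rectangle $A\times B$ violating (W1) disconnects $W$ if $\mu(A\cap B)=0$. Otherwise the zero rectangle $(A\cap B)\times(A\cup B)$ contains a peninsula. The converse is immediate. So the last assertion of Theorem 1 strengthens the Hamiltonicity theorem of [11] to a hitting-time theorem under the same hypotheses.

Call a finite ordered partition $\Omega_1,\dots,\Omega_m$ of $[0,1]$ into sets of positive measure *triangular* if $W=0$ almost everywhere on $\Omega_i\times\Omega_j$ for all $i>j$.

**Theorem 2.** *$D(n,W)$ whp has a cycle cover if and only if there is a triangular partition such that each restriction $W|_{\Omega_i\times\Omega_i}$, with the normalized measure on $\Omega_i$, satisfies (W1) and (W2).*

Now let $W$ be a step-graphon with step lengths $x=(x_1,\dots,x_m)$. Its skeleton $\vec S$ has an arc $ij$, possibly a loop, when $W$ is positive on block $(i,j)$. For $U\subseteq[m]$, with out-neighbourhood $N^+(U)$ in $\vec S$, put
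$$L_U(y)=\sum_{i\in N^+(U)}y_i-\sum_{i\in U}y_i .$$
Let $\mathbf g$ be a centred Gaussian vector with covariance $\operatorname{diag}(x)-xx^\top$. Set $\Pi=0$ if some $L_U(x)<0$. Otherwise set
$$\Pi=\mathbb P\big(L_U(\mathbf g)\ge0\text{ for every }U\text{ with }L_U(x)=0\big).$$

**Theorem 3.** *For every step-graphon, the probability that $D(n,W)$ has a cycle cover tends to $\Pi$. The probability that it is Hamiltonian tends to $\Pi$ if $\vec S$ is strongly connected, and to 0 otherwise.*

Thus Theorem 3 completes Chen's theorem, and Theorems 1 and 2 remove its step-function hypothesis.

The main work is a theorem about deterministic hosts. Let $D_n$ be loopless digraphs on $n$ vertices satisfying the following.

- **(H1)** For every $\tau>0$ there is $\nu>0$ such that, for large $n$, we have $e(S,T)\ge\nu n^2$ whenever $|S|,|T|\ge\tau n$ and $|S|+|T|\ge(1-\nu)n$.
- **(H2)** For every $K$ there is $\beta>0$ such that, for large $n$ and all $1\le k\le\beta n$, the $k$th smallest semidegree is at least $Kk$.

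**Theorem 4.** *Assume (H1) and (H2), and reveal the arcs of $D_n$ in uniformly random order. Whp the digraph is Hamiltonian as soon as its minimum semidegree is 1.*

*If $D_n$ is the symmetric digraph of a graph $G_n$, and the edges of $G_n$ are revealed in uniformly random order, then whp the graph is Hamiltonian as soon as its minimum degree is 2.*

Condition (H1) is a form of the robust outexpansion of Kühn, Osthus and Treglown [15]. Both conditions hold, for example, if the minimum semidegree is at least $(1/2+\varepsilon)n$. They also allow the minimum semidegree to tend to infinity arbitrarily slowly.

**Sources of ideas.** Finding a cycle cover, removing its short cycles and then patching is the scheme of Frieze [8]. The random extension of a path goes back to Angluin and Valiant [4]. The weak-limit and necessity arguments in Section 4 adapt ideas from [11, 12]. Section 6 uses integer circulations as in [6], Hall inequalities as in [5], and the embedding method of Alon and Füredi [1].

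## 2. Hamilton cycles from short random lists

Let $0<\gamma\le1/2$. A digraph on a set $V$ of $N$ vertices, with loops allowed, is a *$\gamma$-expander* if
$$e(S,T)\ge\gamma N\min(|S|,|T|)\qquad\text{whenever }|S|+|T|\ge(1-\gamma)N .$$
In particular, all its in- and out-degrees are at least $\gamma N$.

**Proposition 5.** *Fix $\gamma$ and $\eta>0$, and let $Nq\to\infty$. Let $H$ be a loopless $\gamma$-expander. Give every vertex a list of at least $\eta\log N$ uniformly random out-neighbours, and a list of at least $\eta\log N$ uniformly random in-neighbours. Also select each arc with probability $q$, and call the selected arcs the sprinkle. All choices are independent. Then whp, uniformly in $H$, the listed and sprinkled arcs contain a Hamilton cycle.*

Put $R=\lceil1/\gamma\rceil$.

**Lemma 6.** *In a $\gamma$-expander, let $|X|\ge\gamma N$. The simple random walk from any vertex visits $X$ at one of the times $0,\dots,R$ with probability at least $\gamma^{2R}$.*

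*Proof.* Let $X_0=X$. Obtain $X_{i+1}$ from $X_i$ by adding all vertices with at least $\gamma^2N$ out-neighbours in $X_i$. If $S=V\setminus X_{i+1}$ is nonempty, then
$$e(S,X_i)<\gamma^2N|S|\le\gamma N\min(|S|,|X_i|).$$
Hence $|S|+|X_i|<(1-\gamma)N$, that is, $|X_{i+1}|>|X_i|+\gamma N$. It follows that $X_R=V$. From $X_{i+1}\setminus X_i$ the walk enters $X_i$ with probability at least $\gamma^2$. ∎

For a permutation $\sigma$ of $V$, let $H^\sigma$ have the arc $xy$ exactly when $x\sigma(y)$ is an arc of $H$. It is again a $\gamma$-expander. We identify a cycle cover with its successor permutation.

*Proof of Proposition 5.* Let $h=\lfloor(\eta/2)\log N\rfloor$.

**Step 1: a cycle cover with few short cycles.** Use the first $h$ entries of each list. If these arcs contain no cycle cover, Hall's theorem gives sets $S,T$ with $|S|+|T|=N+1$ and no such arc from $S$ to $T$. By symmetry assume $s=|S|\le|T|$. There are at most $(eN/s)^{2s}$ such pairs.

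The $sh$ entries of the out-lists of $S$ all avoid $T$ with probability at most
$$\min\big\{e^{-\gamma sh},\ (s/\gamma N)^{sh}\big\}.$$
The first bound uses $e(S,T)\ge\gamma Ns$, and the second uses $|V\setminus T|<s$. Apply the first when $s\ge\gamma^2N$. Otherwise apply the second, noting that $s/(\gamma N)\le\sqrt{s/N}\le\gamma$. The failure probability is at most
$$2\sum_{s\ge1}\Big[(e^2\gamma^{-4}e^{-\gamma h})^s+(e^2\gamma^{h-4})^s\Big]=o(1).$$

Any $j$ given arcs all occur among these entries with probability at most $(2h/\gamma N)^j$. So the expected number of $j$-cycles is at most $(2h/\gamma)^j$. For each fixed $L$, our cycle cover therefore whp has at most $(\log N)^{L+1}$ cycles of length at most $L$.

**Step 2: making all cycles long.** Choose a constant $\delta>0$ such that
$$3R\delta/\gamma\le\gamma^{2R}/2,\qquad 2(3\delta/\gamma)^{1/2}\le e^{-5/\eta}.$$
Fix a vertex $a$ and delete the arc of the cover entering $a$. We maintain a path $P$ starting at $a$, together with disjoint cycles covering the other vertices. Encode this state by its successor permutation $\sigma$, with the convention that $\sigma$ sends the end of $P$ to $a$. For now, regard the out-lists as infinite.

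A *move* reads the next unread entry $w$ in the out-list of the end $x$ of $P$.

- If $w$ is among the first or last $\lceil\delta N\rceil$ vertices of $P$, it is *rejected* and nothing changes.
- Otherwise, replace the arc $\sigma^{-1}(w)w$ by $xw$. The old predecessor of $w$ becomes the end of $P$.

An accepted move either absorbs a cycle into $P$, or splits $P$ into a path and a cycle with at least $\delta N$ vertices each.

Start from any state $\sigma$. Until an entry is rejected or repeats an entry read since this start, the successive ends follow the simple random walk on $H^\sigma$. This is because a move changes $\sigma^{-1}$ only at $w$ and $a$. A rejection or repetition occurs within $R$ moves with probability at most $3R\delta/\gamma$.

Apply Lemma 6 to $H^\sigma$, with $X$ the in-neighbourhood in $H$ of a given vertex $w$. It shows that $w$ is read within $R+1$ moves with probability at least $\gamma^{2R}/(2N)$. At most $R+1$ vertices are read in these moves. Hence, from any state and for any set $U$,
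$$\mathbb P(\text{a vertex of }U\text{ is read within }R+1\text{ moves})\ge\frac{\gamma^{2R}}{2(R+1)}\cdot\frac{|U|}{N}.\tag{2}$$

Run $2t$ moves, where $t=\lfloor\theta N\log N\rfloor$ and $\theta>0$ is a small constant. We check that whp fewer than $h$ new entries are read from each list.

Fix a vertex $v$. Each move transfers the end to $v$ with conditional probability at most $1/(\gamma N)$. So this happens at least $h/3$ times with probability at most $(6et/\gamma Nh)^{h/3}$, which is at most $N^{-2}$ if $\theta$ is small. The probability that at least $h/2$ of the first $h$ entries read at $v$ are rejected is at most $2^h(3\delta/\gamma)^{h/2}\le N^{-2}$. Each accepted entry moves the end away from $v$. Outside these two events, therefore, fewer than $h$ entries are read at $v$. So whp the given lists suffice.

An original cycle $C$ not containing $a$ stays intact until one of its vertices is read, and is then absorbed. By (2), it survives $t$ moves with probability at most $N^{-c|C|}$, where $c=c(\gamma,\eta)>0$. Take $L=\lceil2/c\rceil$ in Step 1. The expected number of surviving original cycles is at most
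$$(\log N)^{L+1}N^{-c}+N^{-1}=o(1).$$
Once all have been absorbed, $P$ and all current cycles have at least $\delta N$ vertices, and this remains true. By (2), whp $a$ is read during the next $t$ moves. At that moment, close $P$ and stop. We have a cycle cover whose cycles all have length at least $\delta N$.

**Step 3: merging long cycles.** The sprinkle can be coupled to contain $\lceil1/\delta\rceil$ independent sprinkles of density $q'=q/\lceil1/\delta\rceil$. Let $\sigma$ be a cycle cover with at least two cycles, all of length at least $\delta N$. It suffices to show that one such sprinkle whp merges two or more of its cycles and leaves the rest unchanged. Implicit constants below depend only on $\gamma$ and $\delta$.

Let $J=H^\sigma$, and let $C$ be the vertex set of one cycle. There are at least $\gamma\delta N^2$ arcs $xy$ of $J$ from $C$ to $V\setminus C$. For each, apply Lemma 6 to the walk from $y$ and the in-neighbourhood of $x$ in $J$. A particular walk of length $j$ has probability at most $(\gamma N)^{-j}$. By pigeonholing, for some $2\le k\le R+2$ there are $\Omega(N^k)$ closed walks $(x_1,\dots,x_k)$ in $J$ with $x_1\in C$ and $x_2\notin C$.

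Cut the cycles of $\sigma$ into segments of between $\varepsilon N$ and $3\varepsilon N$ vertices. At most $3k^2\varepsilon N^k$ tuples have two coordinates in the same segment. For a small constant $\varepsilon$, we thus find distinct segments $I_1,\dots,I_k$, not all on one cycle, whose product contains $\Omega(N^k)$ closed walks.

Let $f$ be the indicator of these walks on $I_1\times\dots\times I_k$. Applying Cauchy–Schwarz $k$ times gives
$$\mathbb E\prod_{\omega\in\{0,1\}^k}f(x_1^{\omega_1},\dots,x_k^{\omega_k})\ge(\mathbb Ef)^{2^k},$$
where $x_i^0,x_i^1$ are independent and uniform in $I_i$. So there are $\Omega(N^{2k})$ choices of two-element sets $Q_i\subseteq I_i$ such that $J$ contains all four arcs from $Q_i$ to $Q_{i+1}$, for every $i\in\mathbb Z_k$.

Fix such a choice, and delete the arcs $v\sigma(v)$ for $v\in\bigcup Q_i$. The affected cycles break into $2k$ paths. Represent a path that starts in $\sigma(Q_{i+1})$ and ends in $Q_j$ by an arc $i\to j$ of a multidigraph on $\mathbb Z_k$. All in- and out-degrees of this multidigraph equal 2. The path between the two cuts made in $I_{i+1}$ gives an arc $i\to i+1$. So the multidigraph is connected and has an Euler circuit.

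Since $H$ contains all arcs from $Q_j$ to $\sigma(Q_{j+1})$, this circuit joins the $2k$ paths into one cycle using $2k$ arcs of $H$. In $J$, these arcs form a digraph on $\bigcup Q_i$ with all in- and out-degrees 1. Fix one such arc set for each choice of the $Q_i$.

Let $Y$ count the fixed arc sets that are fully sprinkled. Then $\mathbb EY=\Omega((Nq')^{2k})$. Two of them that share $j$ arcs share at least $j$ vertices of $J$. Therefore
$$\operatorname{Var}Y\le\sum_{j=1}^{2k}O\big((Nq')^{4k-j}\big)=o\big((\mathbb EY)^2\big).$$
Thus $Y>0$ whp, as required. ∎

## 3. Proof of Theorem 4

We cover the vertices of small degree by paths, contract the paths, and apply Proposition 5.

### 3.1 Setup

Each vertex $v$ has two *ports*, $v^+$ and $v^-$. An arc $xy$ uses the ports $x^+$ and $y^-$. We treat both cases together with the following convention.

- In the directed case, a *site* is a port, an *edge* is an arc joining its two ports, and $b=1$.
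- In the undirected case, a site is a vertex with its two ports, an edge is an edge of $G_n$, and $b=2$.

In both cases the ends of an edge lie at different vertices, and a site has at most one neighbouring site at any given vertex.

Number the sites $1,2,\dots$ so that their degrees satisfy $d_1\le d_2\le\cdots$. By (H2), for every $K$ and all sufficiently small $\beta$ we have, for large $n$,
$$d_k\ge Kk\qquad(k\le2\beta n).\tag{3}$$
In particular $d_1\to\infty$, and $d_k\ge ck$ for all $k$, with a constant $c>0$. Dominated convergence gives
$$\sum_k k^{-\alpha}d_k^{-\alpha'}\to0\qquad\text{if }\alpha'>0,\ \alpha+\alpha'>1.\tag{4}$$

Give the edges independent rate-one Poisson clocks. An edge appears at its first ring, so the order of appearance is uniform. Let $t_*$ be the first time at which every site lies in at least $b$ edges. We must find a Hamilton cycle at time $t_*$.

Let $a_k(t)$ be the probability that fewer than $b$ edges at $k$ have appeared by time $t$. The first two waiting times at $k$ are exponential with rates $d_k$ and $d_k-1\ge d_k/2$. Hence
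$$e^{-td_k}\le a_k(t)\le2e^{-td_k/3}.$$

Fix a large constant $M$. Define $r$ by $\sum_ka_k(r)=M$, and put $\lambda_k=rd_k$. Since $\sum_ka_k(t)\to0$ for each fixed $t>0$, we have $r\to0$. Also
$$\sum_ke^{-\lambda_k}\le M,\qquad\text{and so}\qquad e^{-\lambda_k}\le M/k.\tag{5}$$

Consider the number of sites lying in fewer than $b$ edges at time $r$. The events for nonadjacent sites are independent. For adjacent sites $j,k$, ignoring their common edge bounds the joint probability by $e^{2r}a_j(r)a_k(r)$. The variance is therefore at most $M+o(1)$, and
$$\mathbb P(t_*\le r)\le1/M+o(1).\tag{6}$$

Put $\rho_k=3(\lambda_k+2\log M)/d_k$, so that $\rho_k\ge r$. By (5), $\sum_ka_k(\rho_k)\le2/M$. So with probability at least $1-2/M$,
$$\text{the first }b\text{ edges at each site }k\text{ appear by time }\rho_k.\tag{7}$$

**Constants.** Below, $C$ and $C_0$ denote constants depending only on $M$. Let $\beta_0$ be given by (H2) with $K=20$, and let $\nu_0$ be given by (H1) with $\tau=\beta_0$. Choose $K\ge20$ sufficiently large in terms of $M$. Then choose $\beta\le\min(\nu_0/5,1/10)$ satisfying (3).

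**Marking.** Mark the rings up to time $r$ independently. With probability $9/10$ a ring is a *cover ring*. Otherwise regard it as an arc $xy$, choosing the orientation by a fair coin in the undirected case. Assign it, with equal probabilities, to the list of $x^+$, the list of $y^-$, or the sprinkle.

Let $\ell=\lfloor0.005\log n\rfloor$. Call site $k$ *bad* if $k\le\beta n$ or one of its ports has a list of length less than $2\ell$. The other sites are *good*. Let $\mathcal B$ be the set of bad sites.

For $k>\beta n$, (5) gives $\lambda_k\ge0.9\log n$. Each list at $k$ then has Poisson length with mean $\lambda_k/(30b)\ge0.015\log n$. So $k$ is bad with probability $o(1)$, uniformly in $k$. By Markov's inequality, whp $|\mathcal B|\le2\beta n$. If this fails, we abandon the construction and take the set $Z$ below to be empty.

Put $m_k=\min(k,\lfloor2\beta n\rfloor)$. Then $d_k\ge Km_k$, and at most $m_k$ bad sites have index at most $k$. Good sites have degree at least $K\beta n$.

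### 3.2 Deficient sites

For a bad site $k$, let $O_k$ consist of its neighbours other than bad sites of smaller index. Then $|O_k|\ge0.95d_k$. Say that $k$ *owns* the cover rings on the edges from $k$ to $O_k$. No ring has two owners.

Put $s_k=1+\lfloor0.01\log k\rfloor$. Let $Z$ be the set of bad sites $k$ that own fewer than $2s_k$ rings. For $k\in Z$, let $g(k)$ be the set of far ends of the first $b$ edges to appear at $k$.

Given $\mathcal B$, the numbers of owned rings are independent Poisson variables with means at least $0.855\lambda_k$. Using $\mathbb P(Y<2s)\le e^{6s}\,\mathbb Ee^{-3Y}$, we get
$$\mathbb P(k\in Z\mid\mathcal B)\le\pi_k:=e^6k^{0.06}e^{-0.8\lambda_k}.$$
By (5),
$$\pi_k(\lambda_k+2\log M)^2\le Ck^{0.06}e^{-0.75\lambda_k}\le Ck^{-2/3}.\tag{8}$$

**Lemma 7.** *There is $C_0\ge1$ such that the following hold with probability at least $1-3/M-o(1)$.*

1. *$|Z\cap[1,k^2]|\le C_0m_k$ for all $k$.*
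2. *For distinct $j,k\in Z$, no site of $g(k)$ lies at the same vertex as a site of $\{j\}\cup g(j)$.*
3. *If $k\in Z$ and $j^2<k$, no edge present at time $r$ joins $j$ to a site lying at the same vertex as a site of $\{k\}\cup g(k)$.*

*Proof.* By (8), $\mathbb E\sum_{k\in Z}k^{-1/2}\le C$. So, for suitable $C_0$, this sum is at most $C_0$ with probability at least $1-1/M$. Together with $|Z|\le2\beta n$, this gives item 1.

For distinct sites $k_i$, distinct edges $e_j$ and times $t_j\ge r$, we claim that
$$\mathbb P(\text{all }k_i\in Z,\text{ and each }e_j\text{ appears by }t_j)\le\prod_i\pi_{k_i}\prod_jt_j.\tag{9}$$
Condition on all rings other than cover rings, which fixes $\mathcal B$. As functions of the independent numbers of cover rings on the edges, the first event is decreasing and the second is increasing. By Harris's inequality they are negatively correlated. The first has conditional probability at most $\prod\pi_{k_i}$. Taking expectations proves (9).

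We now bound the probability that (7) holds and item 2 or 3 fails, using (8) and (9). Note that edges $jw$ and $kw'$ are distinct if $j\ne k$ and $w,w'$ lie at the same vertex.

Suppose a site of $g(k)$ lies at the same vertex as $j$, with $j,k\in Z$. Given $k$, there are at most $2d_k$ candidates for $j$, and each determines the edge at $k$. The sum of $\pi_j$ over these candidates is at most $Cd_k^{1/3}$. The probability is therefore at most
$$C\sum_k\pi_k\rho_kd_k^{1/3}\le C\sum_kk^{-2/3}d_k^{-2/3}.$$

Suppose sites of $g(j)$ and $g(k)$ lie at the same vertex, with $j<k$. There are at most $d_j$ choices for the two edges. The probability is at most
$$\sum_{j<k}\pi_j\pi_kd_j\rho_j\rho_k\le C\sum_kk^{-1/3}d_k^{-1}.$$

Finally, since $rd_j\le\lambda_k$ for $j<k$, item 3 fails with probability at most
$$\sum_kk^{1/2}\pi_k(r+\lambda_k\rho_k)\le C\sum_kk^{-1/6}d_k^{-1}.$$
All three sums tend to zero by (4). ∎

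### 3.3 Covering the bad sites

We use the following observation twice. The *$A$-trace* of a sequence records each entry that belongs to $A$, and records for every other entry only that it lies outside $A$.

**Lemma 8.** *Let $\xi_1,\dots,\xi_s$ be independent and uniform in a finite set $O$, and let $A_0\subseteq A$ be fixed sets. Let $T\subseteq O$, with $|T|\le m$, be determined by the $A$-trace of $\xi$ and by randomness independent of $\xi$. Then*
$$\mathbb P\big(\xi_i\in A_0\cup(T\setminus A)\text{ for all }i\big)\le\Big(\frac{|A_0|+m}{|O|}\Big)^s.$$

*Proof.* Given the trace and the other randomness, the entries outside $A$ are independent and uniform in $O\setminus A$. Thus the probability that $j$ specified entries lie in $A_0$, and the rest in $T\setminus A$, is at most $(|A_0|/|O|)^j(m/|O|)^{s-j}$. Sum over the choices of entries. ∎

We build an edge set $F$ in two stages.

*First stage.* Take the first $b$ edges at each $k\in Z$. By Lemma 7(2), the vertex at the far end of each selected edge meets no other selected edge. So these edges form vertex-disjoint paths, which are directed paths in the directed case.

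*Second stage.* Process the sites $k\in\mathcal B\setminus Z$ in increasing order. Split the first $2s_k$ rings owned by $k$ into two blocks of size $s_k$. While $k$ lies in fewer than $b$ edges of $F$, make an *attempt* with the next block: add the edge of its first ring whose far end lies at a vertex untouched by $F$. If there is no such ring, the construction fails. Successful attempts keep $F$ a union of disjoint paths.

To bound the failure probability, condition on all rings other than cover rings, and on the times of the rings owned by each bad site. This fixes $\mathcal B$ and $Z$, and we assume that Lemma 7(1) holds. The far ends of the owned rings are now independent, and uniform in the respective sets $O_k$.

Consider an attempt at $k$. Let $Z_0=Z\cap[1,k^2]$. Let $T$ consist of the sites of $O_k$ at vertices touched by the first-stage edges of $Z_0$ or by earlier second-stage edges. Then $|Z_0|\le C_0m_k$ and $|T|\le8C_0m_k$. The first stage, and hence $T$, depends on the current block only through its $Z$-trace.

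If Lemma 7(3) holds and the attempt fails, then every far end in the block belongs to $Z_0\cup(T\setminus Z)$. By Lemma 8, this has probability at most $(10C_0/K)^{s_k}$. Since $s_k\ge\max(1,0.01\log k)$, we can choose $K$ so that
$$2\sum_{k\ge1}(10C_0/K)^{s_k}\le1/M.$$

Thus, with probability at least $1-4/M-o(1)$, we obtain a union $F$ of disjoint paths in which every bad site lies in exactly $b$ edges. It has at most $4\beta n$ edges, all present by time $\max(r,t_*)$.

### 3.4 Contraction

In the undirected case, orient each path of $F$ by a fixed rule. In both cases, $F$ now uses every port of every bad site. Regard untouched vertices as trivial paths.

Let $H$ be the digraph whose vertices are these paths. For $P\ne P'$, it has the arc $PP'$ when $D_n$ has an arc from the last vertex of $P$ to the first vertex of $P'$. It has $N\ge(1-4\beta)n$ vertices. A Hamilton cycle of $H$, together with $F$, gives a Hamilton cycle of the host.

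**$H$ is a $\beta$-expander.** Let $S,T\subseteq V(H)$ satisfy $|S|+|T|\ge(1-\beta)N\ge(1-5\beta)n$. Identify $S$ with its set of last vertices and $T$ with its set of first vertices. By symmetry assume $s=|S|\le|T|$.

If $s\ge\beta_0n$, then (H1) gives $e_H(S,T)\ge\nu_0n^2-n\ge\beta Ns$.

If $s<\beta_0n$, then by (H2) at least $s/2$ vertices of $S$ have out-degree $d\ge10s$ in $D_n$. Their out-ports belong to good sites, so also $d\ge20\beta n$. The set $T$ omits at most $s+5\beta n\le0.35d$ vertices of $D_n$. So each of these vertices has at least $d/2\ge10\beta n$ out-neighbours in $T$ in $H$. Again $e_H(S,T)\ge\beta Ns$.

**The remaining randomness.** Expose the times of the rings in every list, and then all rings, with their marks, on edges having a bad end. This determines $F$ and $H$. For a port of a good site, it reveals only the $\mathcal B$-trace of the far ends in its list.

For each port unused by $F$, discard the list entries that do not give arcs of $H$. Such an entry ends at a port used by $F$, or would close a path of $F$ into a cycle. In particular, all entries at bad sites are discarded.

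Apply Lemma 8, given the list times, with $A=A_0=\mathcal B$ and $m=4\beta n+1$. Any $\ell$ specified entries of such a list are all discarded with probability at most $(7/K)^\ell$. So the probability that some such list loses at least $\ell$ of its first $2\ell$ entries is at most $2n(28/K)^\ell$. This is $o(1)$ for large $K$.

Condition also on the positions of the discarded entries. The surviving entries are independent uniform out- or in-neighbours in $H$, and each list has at least $\ell\ge0.004\log N$ of them.

The sprinkle on $H$ is still unexposed and has density $q=1-e^{-r/(30b)}$. By (5), $r\ge\lambda_n/n\ge\log(n/M)/n$, so $Nq\to\infty$. Proposition 5 now gives, whp, a Hamilton cycle of $H$ whose edges are present at time $r$.

Together with (6), this shows that there is a Hamilton cycle at time $t_*$ with probability at least $1-5/M-o(1)$. Since $M$ was arbitrary, Theorem 4 follows. ∎

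## 4. The characterizations

Write $\Phi(t)=\mu\{d\le t\}$. Under (W2), $\Phi(t)/t$ is bounded, and dominated convergence gives
$$u\int e^{-ud}\,d\mu=\int_0^\infty u\,\Phi(t/u)\,e^{-t}\,dt\longrightarrow0\qquad(u\to\infty).\tag{10}$$

**Lemma 9.** *Assume (W1) and (W2). For every $\tau$ there is $\nu$ such that $D(n,W)$ whp satisfies the inequality in (H1). For every $K$ there is $\beta$ such that it whp satisfies the inequality in (H2). For symmetric $W$, the same holds for the symmetric digraph of $G(n,W)$.*

*Proof.* The following arguments apply to both models.

*(H2).* Given $X_i$, the out- and in-degree of $i$ have distributions $\operatorname{Bin}(n-1,d^\pm(X_i))$. By Chernoff's bound, the expected number of vertices with semidegree below $nd(X_i)/4$ is at most $2n\int e^{-(n-1)d/8}\,d\mu$. This is $o(1)$ by (10).

The probability that at least $k$ vertices have $d(X_i)\le4Kk/n$ is at most
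$$\big(en\,\Phi(4Kk/n)/k\big)^k.$$
For small $\beta$, this is at most $2^{-k}$ for all $k\le\beta n$. It also tends to zero for each fixed $k$. Its sum over $k\le\beta n$ is therefore $o(1)$.

*(H1).* We first claim that there is $\nu>0$ such that
$$\int_{A\times B}W\ge6\nu\quad\text{whenever }\mu(A),\mu(B)\ge\tau/2,\ \ \mu(A)+\mu(B)\ge1-2\nu.\tag{11}$$
Otherwise take counterexamples with $\nu\to0$. Along a subsequence, their indicators converge weakly in $L^2$ to functions $f,g$ with values in $[0,1]$. These satisfy $\int f,\int g\ge\tau/2$ and $\int f+\int g\ge1$. The integral operator with kernel $W$ is compact, so $\iint f(x)W(x,y)g(y)\,dx\,dy=0$. The sets $\{f>0\}$ and $\{g>0\}$ then violate (W1).

Choose a step-graphon $W'$ with $\|W-W'\|_1<\nu$. Whp the following three statements hold.

- For all $S,T$, we have $e(S,T)\ge\sum_{i\in S,\,j\in T,\,i\ne j}W(X_i,X_j)-\nu n^2$. This follows from Hoeffding's inequality and a union bound over $4^n$ pairs.
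- We have $\sum_{i\ne j}|W-W'|(X_i,X_j)\le2\nu n^2$, by Chebyshev's inequality.
- Every step $I$ of $W'$ contains $(\mu(I)+o(1))n$ of the types.

Given $S,T$ as in (H1), choose $A,B$ to take from each step the same proportions as $S,T$ take from its vertices. Then (11) applies to $A,B$, and
$$n^{-2}e(S,T)\ge\int_{A\times B}W'-3\nu-o(1)\ge2\nu-o(1),$$
uniformly in $S$ and $T$. ∎

**Theorem 1, (b)⇒(c)⇒(a).** Apply Lemma 9 with $\tau=1/j$ and $K=j$, for $j=1,2,\dots$. If $j_n\to\infty$ slowly enough, then whp the sample satisfies all the resulting inequalities with $j\le j_n$.

Among the $n$-vertex digraphs satisfying them, let $D_n$ minimize the probability of the hitting-time conclusion. The sequence $(D_n)$ satisfies (H1) and (H2). By Theorem 4 this minimum tends to 1, which proves (c). The same argument proves the undirected assertion. Clearly (c) implies (a).

**Proof of Theorem 2.** For sufficiency, condition on which vertices have types in each $\Omega_i$. Whp each part has linearly many vertices, and it induces a sample of the corresponding restriction. With its normalized measure, $\Omega_i$ is isomorphic to $[0,1]$. By (b)⇒(a), each part whp has a Hamilton cycle.

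For necessity, assume there is whp a cycle cover. In any triangular partition, almost surely every cycle lies within one part.

The number of parts is bounded. Otherwise there are parts of arbitrarily small measure $a$. For $n=\lfloor1/a\rfloor$, such a part contains exactly one vertex with probability tending to $1/e$, and that vertex lies on no cycle. So we may fix a triangular partition with the largest possible number of parts.

Suppose (W1) fails on $\Omega_i$. Then $W$ vanishes almost everywhere on some $A\times B$, where $A,B\subseteq\Omega_i$ have positive measure and $\mu(A)+\mu(B)\ge\mu(\Omega_i)$. A cycle cover maps the vertices with types in $A$ injectively to those with types in $\Omega_i\setminus B$. Hence it forces
$$\sum_v\zeta(X_v)\le0,\qquad\text{where }\zeta=1_A+1_B-1_{\Omega_i}.$$
We have $\int\zeta\ge0$. Unless $\zeta=0$ almost everywhere, the law of large numbers or the central limit theorem bounds the probability of this event by $1/2+o(1)$. So $A$ and $B$ partition $\Omega_i$ up to null sets. Replacing $\Omega_i$ by $B,A$, in that order, contradicts maximality.

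Suppose (W2) fails on $\Omega_i$, say for out-degrees. Then there is $c\in(0,1]$ such that, for arbitrarily small $t$, some $A\subseteq\Omega_i$ of measure $ct$ satisfies $\int_{\Omega_i}W(x,y)\,dy\le t$ for all $x\in A$. Take $n=\lfloor1/(4t)\rfloor$. With probability at least
$$nct(1-2t)^{n-1}\ge c/10,$$
exactly one vertex has its type in $A$, and this vertex has no out-neighbour with type in $\Omega_i$. It then lies on no cycle, a contradiction. ∎

**Theorem 1, (a)⇒(b).** Apply Theorem 2. If the partition had two or more parts, the sample would whp not be strongly connected. So it has one part. ∎

## 5. The limit law

We prove (1). Give the arcs of $D(n,W)$ independent uniform labels in $[0,1]$. The arcs with label at most $p$ form a copy of $D(n,pW)$. Let $Y$ count its vertices of semidegree zero. By (c), its probability of being Hamiltonian is $\mathbb P(Y=0)+o(1)$, uniformly in $p$.

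First let $p=p_n$ satisfy $\Lambda_n(p)\to\Lambda\in(0,\infty)$, possibly along a subsequence. Since $\Lambda_n(p)\ge ne^{-np}$, we have $np\to\infty$. By (10), $\Lambda_n(p)=o(1/p)$, so $p\to0$.

Let $\varphi$ be one of $d^+$, $d^-$, $d^++d^-$. Then $n\int e^{-np\varphi}\,d\mu\le\Lambda_n(p)$. Moreover, if $|\varepsilon|=O(p)$, then
$$n\int e^{-(1+\varepsilon)np\varphi}\,d\mu=n\int e^{-np\varphi}\,d\mu+o(1).\tag{12}$$
Indeed, where $np\varphi\le p^{-1/2}$ the two integrands have ratio $1+O(p^{1/2})$. The remaining set contributes to either side at most
$$e^{-p^{-1/2}/4}\;n\int e^{-npd/4}\,d\mu=o\big(p^{-1}e^{-p^{-1/2}/4}\big)=o(1).$$

Call a port *isolated* if no arc uses it. The indicator that $v$ has semidegree zero equals
$$1[v^+\text{ isolated}]+1[v^-\text{ isolated}]-1[\text{both isolated}].$$
Fix $j$, and choose one of these three events for each of the vertices $1,\dots,j$. Let $\varphi_1,\dots,\varphi_j$ be the corresponding functions. Condition on $X_1,\dots,X_j$, and put $s=p\sum_i\varphi_i(X_i)\le2jp$.

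Independently, each other vertex has no arc using the chosen ports with probability between $1-s$ and $1-(1-jp)s$. The arcs within $\{1,\dots,j\}$ contribute a factor $1-O(p)$. Since $1/n\le p$, the conditional probability of all $j$ events is
$$(1-O(p))\exp\big(-(1+O(p))ns\big),$$
uniformly in the types.

Integrate using (12), and sum with signs over the $3^j$ choices. The $j$th factorial moment of $Y$ is then $\Lambda_n(p)^j+o(1)$. Hence $Y$ converges in distribution to a Poisson variable of mean $\Lambda$, and $\mathbb P(Y=0)\to e^{-\Lambda}$.

The function $\Lambda_n$ is continuous and decreasing, with $\Lambda_n(0)=n$ and $\Lambda_n(1)\to0$. Also, $\mathbb P(Y=0)$ increases with $p$. The cases $\Lambda=0$ and $\Lambda=\infty$ therefore follow by comparison with the solution of $\Lambda_n(p')=a$, for a small or large constant $a$. Every sequence $p_n$ has a subsequence along which $\Lambda_n(p_n)$ converges in $[0,\infty]$. This gives (1) and completes the proof of Theorem 1. ∎

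## 6. Proof of Theorem 3

Let $y$ be the vector of numbers of vertices in the steps. A cycle cover requires $L_U(y)\ge0$ for all $U$. Let $z$ be the sum of the vertex-incidence vectors of all cycles of $\vec S$, loops included. We claim that both events
$$\{L_U(y)\ge0\text{ for all }U\}\qquad\text{and}\qquad\{L_U(y-z)\ge0\text{ for all }U\}$$
have probability tending to $\Pi$.

The law of large numbers decides the inequalities with $L_U(x)\ne0$. Forms that vanish identically impose no condition. For any other form $L_U(y)=\sum c_iy_i$ with $L_U(x)=0$, the variance of $L_U(\mathbf g)$ is $\sum x_ic_i^2>0$. Thus $\mathbb P(L_U(\mathbf g)=0)=0$. The claim follows because $(y-nx)/\sqrt n$ converges in distribution to $\mathbf g$ and $z$ is fixed.

If $\vec S$ is not strongly connected and every step contains a vertex, there is no Hamilton cycle. So it remains to condition on types with $y_i\ge x_in/2$ for all $i$ and $L_U(y-z)\ge0$ for all $U$. We show that whp there is a cycle cover, which is a Hamilton cycle if $\vec S$ is strongly connected.

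**A template.** Take $y_i-z_i$ copies of each $i$ on both sides of a bipartite graph, joined according to $\vec S$. Hall's theorem gives a perfect matching. This yields a multidigraph on $[m]$, supported on the arcs of $\vec S$, with in- and out-degrees $y_i-z_i$.

Add one copy of every cycle of $\vec S$. The degrees become $y_i$, and the multidigraph is connected if $\vec S$ is strongly connected. Euler circuits of its components give disjoint directed cycles on $n$ *positions*. Exactly $y_i$ positions have label $i$, and consecutive labels form arcs of $\vec S$. Each cycle has length $\Omega(n)$. There is only one cycle if $\vec S$ is strongly connected.

**Embedding the template.** Colour the positions with five colours, so that positions at distance at most 2 receive different colours and each (label, colour) class has size $\Omega(n)$. To do this, first choose $\lceil\varepsilon n\rceil$ positions for each class, all at mutual distance at least 3, where $\varepsilon$ is a small constant. Then extend the colouring greedily.

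Split the vertices of each step into five groups whose sizes match the five classes with that label. Embed the $5m$ classes into their groups one at a time. Call a vertex of the current group *compatible* with a position of the current class if it has the required arcs to and from the already embedded neighbours of that position.

Positions in one class are nonadjacent and have no common neighbour. So different vertex–position pairs involve different, previously unexamined arcs. The compatibilities are therefore independent. Each has probability at least $w^2$, where $w$ is the least positive block value of $W$.

A balanced random bipartite graph with edge probabilities bounded below by a positive constant whp has a perfect matching. Hence whp all $5m$ rounds succeed, and the template embeds. ∎
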